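\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{condition}[theorem]{Condition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}{Example}[section]

\def\R{\mathbb{R}}\def\Z{\mathbb{Z}}
\def\P{\mathbf{P}}\def\E{\mathbf{E}}
\def\d{\mathrm{d}}\def\e{\mathrm{e}}
\def\eps{\varepsilon}\def\Mx{\mathsf{M}}

\begin{document}

\begin{center}
{\LARGE Ergodicity and survival of Dawson--Watanabe\\[4pt] superprocesses with local competition}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

{\narrower
\noindent\textit{Abstract:} The superprocess version of the Bolker--Pacala model is super-Brownian motion on $\R^d$ with growth rate $r>0$, in which the mass at $x$ is killed at rate $\alpha\,h*X_t(x)$. We prove that it survives and has a non-trivial stationary distribution once $\alpha$ is small. This holds in every dimension and for competition kernels $h$ of finite or infinite range, and it supplies the survival theorem missing from Etheridge (2004). We also locate the transition as $\alpha\to0$. With $\int h=1$ and $G$ the Newtonian kernel, the critical growth rate is asymptotic to $\alpha\int hG$ for $d\ge3$ and to $(4\pi)^{-1}\alpha\log(1/\alpha)$ for $d=2$. For $d=1$ it is of order $\alpha^{2/3}$. Below the transition the process is exponentially ergodic in Wasserstein and total variation distances. Both halves of the proof rest on one family of nonlinear functionals of the population. Neither monotonicity nor duality is used.

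\bigskip

\noindent\textit{Key words and phrases.} Dawson--Watanabe superprocess, competition, Bolker--Pacala model, survival, stationary distribution, exponential ergodicity, critical growth rate.

\smallskip

\noindent\textit{MSC 2020 Subject Classification.} Primary 60J68; secondary 60K35, 92D25.
\par}

\section{Introduction}

A Dawson--Watanabe superprocess describes a population whose members move and reproduce independently. Its ergodic theory in the subcritical regime was developed by Stannat (2003), Friesen (2023) and Li (2021). In particular, Li (2021) obtained exponential ergodicity in Wasserstein and total variation distances under a negative growth rate. In the absence of immigration, the limit is the point mass $\delta_0$ at the null measure. When the growth rate is positive the mean mass increases exponentially, and it is natural to ask what happens if the population regulates its own size.

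Without spatial structure, a strong enough competition restores exponential ergodicity whatever the growth rate. This was shown for one-type processes with immigration by Li, Li, Wang and Zhou (2025). Systems with finitely many interacting types are treated in Chen, Li and Wang (2026) and Ji et al.\ (2026). In an unbounded habitat the population can escape competition by spreading, so one expects a phase transition. The standard model of this situation goes back to Bolker and Pacala (1997); see also Fournier and M\'el\'eard (2004). Its superprocess version, introduced by Etheridge (2004), is formally
\begin{equation}\label{1.1}
\partial_tX=\tfrac12\Delta X+(r-\alpha\,h*X)X+\sqrt{X}\,\dot W,\qquad x\in\R^d,
\end{equation}
where $h$ is a probability density. Etheridge proved extinction theorems for this process. Her survival theorem concerns a stepping-stone version on the lattice. We know of no earlier proof of survival for \eqref{1.1}, in any dimension.

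The obstacle is that \eqref{1.1} is not monotone: adding mass at one place can destroy mass at another. The interaction may also have infinite range, and for $d\ge2$ the states are singular measures. Survival is known in several related models. Mueller and Tribe (1994) proved a phase transition for $d=1$ with $h$ replaced by a Dirac mass, and Hutzenthaler and Wakolbinger (2007) studied on-site competition on a lattice. Both models are monotone. Birkner and Depperschmidt (2007) proved survival and complete convergence for a non-monotone lattice model in discrete time. The closest result is that of Maillard and Penington (2024), who obtained global survival and a shape theorem for a branching random walk with non-local competition at high density.

In this paper we prove that \eqref{1.1} survives locally and has a non-trivial stationary distribution for every $r>0$ and all sufficiently small $\alpha$. We also determine how small $r$ may be. Let $G$ be the fundamental solution of $-\Delta$ for $d\ge3$, and put
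\begin{equation}\label{1.2}
\kappa(\alpha)=\alpha\int_{\R^d}h(x)G(x)\,\d x\quad(d\ge3),\qquad
\kappa(\alpha)=\frac{\alpha}{4\pi}\log\frac1\alpha\quad(d=2).
\end{equation}
Fix $\eps\in(0,1)$ and $r_0>0$, and let $\alpha$ be small. Theorem~\ref{t5.1} shows that the process is exponentially ergodic, with $\delta_0$ as its only stationary distribution, when $r<(1-\eps)\kappa(\alpha)$. It survives and has a second stationary distribution when $(1+\eps)\kappa(\alpha)\le r\le r_0$. For $d=1$ the same holds with the two bounds replaced by constant multiples of $\alpha^{2/3}$. The quantity $\kappa(\alpha)$ is the competition an individual suffers from its own close relatives, which persists however sparse the population is. The three regimes parallel those of the long-range contact process, a monotone model for which the orders were found by Bramson, Durrett and Swindle (1989) and the constants for $d\ge2$ by Durrett and Perkins (1999).

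Both proofs use functionals of the form $X(wF(g*X))$, where $-\Delta g$ agrees with the competition kernel up to a more spread-out remainder. The branching noise then produces the term $g(0)$, which is asymptotically $\kappa(\alpha)$. With $F$ linear this is the device behind the Tanaka formula of Barlow, Evans and Perkins (1991). For ergodicity we bend $F$ slowly on a logarithmic scale and obtain a Lyapunov function. For survival we take $F$ linear and let $w$ be a slowly moving window, so convex near its edge that diffusion outweighs the competition from outside. That part ends with the contour argument of oriented percolation; see Durrett (1984). The principle that parabolic smoothing makes competition weak wherever the mass is small was used for the deterministic equation by Hamel and Ryzhik (2014).

Section~2 defines the process and collects estimates valid for all parameters. Exponential ergodicity is proved in Section~3. Survival and the existence of stationary distributions are proved in Section~4. The two results are combined in Section~5 to locate the transition, and Section~6 contains examples.

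\section{Superprocesses with competition}

Let $\mathscr R$ be the space of Radon measures on $\R^d$ with the vague topology, and $\mathscr R_F$ the space of finite measures with the weak topology. We write $\nu(f)=\int f\,\d\nu$ and $q*\nu(x)=\int q(x-y)\nu(\d y)$, and $f\nu$ is the measure with density $f$ relative to $\nu$. The supremum norm is $\|\cdot\|$, the Brownian transition density is $p_t$, and $B(x,s)$ is an open ball. The following condition is in force throughout.

\begin{condition}\label{t2.1}
The function $h\ge0$ is continuous and even, with $h(0)>0$ and $\int h=1$. Moreover $h(x)\le\bar h(|x|)$ for a bounded decreasing function $\bar h$ such that $\int\bar h(|x|)\d x<\infty$.
\end{condition}

Put $h_\ell(x)=\ell^{-d}h(x/\ell)$. Given positive constants $r,\alpha,\gamma,\ell$, we call a continuous adapted $\mathscr R$-valued process $X$ a \textit{solution} if the following holds with $H_t=\alpha h_\ell*X_t$. For every $f\in C_c^\infty(\R^d)$ the integrals $\int_0^tX_s(|f|H_s)\d s$ are finite, and
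\begin{equation}\label{2.1}
M_t(f)=X_t(f)-X_0(f)-\int_0^tX_s\big(\tfrac12\Delta f+(r-H_s)f\big)\d s
\end{equation}
is a local martingale with $\langle M(f)\rangle_t=\gamma\int_0^tX_s(f^2)\d s$. A \textit{stationary distribution} is the law of $X_0$ for a solution whose law is invariant under time shifts.

Two choices of parameters will be used. The \textit{standard form} has $\gamma=\ell=1$ and is the meaning of \eqref{1.1}. The \textit{normalized form} has $r=\alpha=1$. A process $X$ is a solution in the standard form if and only if $A\mapsto\alpha r^{d/2-1}X_{t/r}(r^{-1/2}A)$ is a solution in the normalized form with
\begin{equation}\label{2.2}
\ell=\sqrt r,\qquad\gamma=\alpha r^{d/2-2}.
\end{equation}

We need two known facts. First, for $\mu\in\mathscr R_F$ there is an $\mathscr R_F$-valued solution with $X_0=\mu$, unique in law. It is a Markov process, and on bounded time intervals its law is equivalent to that of critical super-Brownian motion. This follows from the Girsanov theorem of Dawson (1978) after localizing the total mass; see Perkins (2002, Section~IV.1) and Etheridge (2004). We denote its law by $\P_\mu$ and its transition semigroup by $(Q_t)_{t\ge0}$. Second, the laws of super-Brownian motion at positive times, started from non-zero finite measures, are all mutually equivalent; see Evans and Perkins (1991). By path continuity the two facts give
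\begin{equation}\label{2.3}
Q_1(\mu,O)>0
\end{equation}
whenever $\mu\ne0$ and $O\subset\mathscr R_F$ is an open set containing a non-zero measure.

As usual, $M$ extends to a martingale measure $M(\d t,\d x)$, and \eqref{2.1} extends to test functions depending on time. Stochastic integrals whose integrands have disjoint space-time supports are orthogonal. Let $w=w_t(x)$, $g$ and $F$ be smooth, with $w$ and $g$ compactly supported in space and $g$ even. Writing $V=g*X_t$, we have It\^o's formula
\begin{align}\label{2.4}
\d X_t(wF(V))={}&X_t\Big(F(V)\big(\partial_t+\tfrac12\Delta+r-H_t\big)w+F'(V)\nabla w\cdot\nabla V\Big)\d t\nonumber\\
&+X_t\Big(wF'(V)\big[\Delta V+rV-g*(H_tX_t)+\gamma g(0)\big]\Big)\d t\nonumber\\
&+\tfrac12X_t\Big(wF''(V)\big[|\nabla V|^2+\gamma g^2*X_t\big]\Big)\d t\nonumber\\
&+\int\big[wF(V)+g*(wF'(V)X_t)\big](x)\,M(\d t,\d x).
\end{align}
For polynomial $F$ this is the formula for integrals against powers of $X_t$. The general case follows by localization and approximation of $F$ in $C^2$.

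Fix $b\in(0,1/2]$ such that $h\ge h(0)/2$ on $B(0,2b)$. For a function $q\ge0$ set $q^*(x)=\sup_{|z|<2b\ell}q(x+z)$. By Condition~\ref{t2.1}, the norm $\|h_\ell^*\|_1$ is finite and independent of $\ell$. Let $\Mx$ be the centered Hardy--Littlewood maximal operator. The first lemma shows that the total competition dominates other quadratic expressions in the population.

\begin{lemma}\label{t2.2}
There is a constant $C=C(d,h)$ such that, for all $\ell>0$, $\nu\in\mathscr R$ and Borel $q\ge0$,
\[
\nu(q*\nu)+\nu(\Mx(q*\nu))\le C\|q^*\|_1\,\nu(h_\ell*\nu).
\]
\end{lemma}

\begin{proof}
Let $s=b\ell$ and $u(x)=\nu(B(x,s))/|B(0,s)|$. By Fubini's theorem, $\nu(f)\le\int u(x)\sup_{B(x,s)}f\,\d x$ for $f\ge0$. Hence $q*\nu(x+z)\le q^**u(x)$ for $|z|<s$, and consequently $\Mx(q*\nu)(x+z)\le\Mx(q^**u)(x)$. The left-hand side of the assertion is therefore at most $\int u\,[q^**u+\Mx(q^**u)]\d x$. By Young's inequality and the maximal theorem, this is at most $C\|q^*\|_1\|u\|_2^2$. Finally,
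\[
\|u\|_2^2\le|B(0,s)|^{-1}\,\nu\otimes\nu\{|x-y|<2s\}\le C\nu(h_\ell*\nu).\qedhere
\]
\end{proof}

Since $h$ is even, for every $w\ge0$ we also have\begin{equation}\label{2.5}
\nu'(h_\ell*\nu')\le\nu(w\,h_\ell*\nu),\qquad\text{where }\nu'=w^{1/2}\nu.
\end{equation}
The next lemma will serve in place of spatial independence.

\begin{lemma}\label{t2.3}
Let $N^1,\dots,N^n$ be pairwise orthogonal continuous local martingales starting at zero. For $\lambda>0$ and $x_1,\dots,x_n\ge0$,
\[
\P\Big\{\sup_t\big(N^i_t-\lambda\langle N^i\rangle_t\big)>x_i\text{ for all }i\Big\}\le\prod_i\e^{-2\lambda x_i}.
\]
\end{lemma}

\begin{proof}
Stop $\exp\{2\lambda N^i-2\lambda^2\langle N^i\rangle\}$ when it reaches $\e^{2\lambda x_i}$. By orthogonality, the product of the stopped processes is a positive local martingale starting at one. On the stated event it reaches $\prod_i\e^{2\lambda x_i}$.
\end{proof}

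For $j\in\Z^d$ let $I_j=j+[0,1)^d$. For integers $n\ge0$ we call $[n,n+1]\times I_j$ the \textit{cell} $(n,j)$. Choose a smooth function $\chi_0$ with $1_{[0,1]^{d+1}}\le\chi_0\le1_{(-1,2)^{d+1}}$ and put $\chi^{n,j}_t(x)=\chi_0(t-n,x-j)^4$. Define
\[
\xi_{n,j}=\sup_t\big(M_t(\chi^{n,j})-\gamma^{-1}\langle M(\chi^{n,j})\rangle_t\big),
\]
so that $\P\{\xi_{n,j}>x\}\le\e^{-2x/\gamma}$. The following bound does not depend on the population outside the cell. Its proof uses a cut-off argument familiar from semilinear heat equations; see, e.g., Baras and Pierre (1984).

\begin{proposition}\label{t2.4}
Let $X$ be a solution in the normalized form with $\ell\le\ell_0$. There is a constant $C_1=C_1(d,h,\ell_0)$ such that, for all $n\ge1$ and $j\in\Z^d$,
\begin{equation}\label{2.6}
\sup_{n\le t\le n+1}X_t(I_j)+\int_n^{n+1}X_t(1_{I_j}H_t)\d t\le C_1(1+\xi_{n,j}).
\end{equation}
If $X_0(I_i)\le2\cdot3^d$ for all $i$, this also holds for $n=0$.
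\end{proposition}

\begin{proof}
Write $\chi=\chi^{n,j}$, and note that $|\partial_t\chi|+|\Delta\chi|+\chi\le C\chi^{1/2}$. Since $M_t(\chi)\le\xi_{n,j}+\int_0^tX_s(\chi_s)\d s$, we obtain from \eqref{2.1}
\[
X_t(\chi_t)+\int_0^tX_s(\chi_sH_s)\d s\le X_0(\chi_t|_{t=0})+\xi_{n,j}+C\int_0^tX_s(\chi_s^{1/2})\d s.
\]
Apply Lemma~\ref{t2.2} to $\nu=\chi_s^{1/2}X_s$, with $q$ the indicator of $B(0,3\sqrt d)$, and use \eqref{2.5}. This gives $X_s(\chi_s^{1/2})^2\le CX_s(\chi_sH_s)$. As $\chi_s$ vanishes outside a time interval of length three, the last term above is at most $C'+\frac12\int_0^tX_s(\chi_sH_s)\d s$. The initial term is zero for $n\ge1$, and it is bounded for $n=0$ under the stated assumption.
\end{proof}

Thus the local masses of any solution have moments of all orders, bounded uniformly over the cells with $n\ge1$. By Condition~\ref{t2.1}, the same is true of the supremum of $H$ over a cell. By dominated convergence, \eqref{2.4} then holds from time one onward for functions $w$ and $g$ that decay exponentially together with their derivatives. For finite solutions it holds from time zero, also with $w\equiv1$.

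\section{Exponential ergodicities}

In this section the process is in the standard form. Fix an even function $h_1\in C_c^\infty(\R^d)$ with $0\le h_1\le h$ and $h_1(0)>0$. For $0<\lambda\le1$ let
\[
G_\lambda=\int_0^\infty\e^{-\lambda t}p_{2t}\,\d t,\qquad g=\alpha\,G_\lambda*h_1,
\]
so that $\Delta g=\lambda g-\alpha h_1$. Constants denoted by $C$ depend only on $d$, $h$ and $h_1$.

\begin{lemma}\label{t3.1}
{\rm(i)} For each $s>0$ there is $C_s=C_s(d,h_1)$ such that $g(x+z)\le C_sg(x)$ for $|z|\le s$. Moreover $|\nabla g|\le Cg$ and $\|g\|\le Cg(0)$.

{\rm(ii)} If $\nu\in\mathscr R$ and $g*\nu\le\eta$ holds $\nu$-almost everywhere, then $g*\nu\le C\eta$ everywhere.
\end{lemma}

\begin{proof}
A bounded function with compact support is at most a multiple of $p_2*h_1$, and $G_\lambda*p_2\le\e G_\lambda$. Applying this to translates of $h_1$ and to $|\nabla h_1|$ gives the first two bounds.

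For (ii) we may assume, by monotone convergence, that $\nu\neq0$ has compact support. The function $U=g*\nu$ attains its maximum at some point $y$, and there $\alpha h_1*\nu=\lambda U-\Delta U>0$. Hence $y$ lies within a fixed distance of a point $x$ with $U(x)\le\eta$, and $U(y)\le CU(x)\le C\eta$. Taking for $\nu$ a unit mass at the origin gives $\|g\|\le Cg(0)$.
\end{proof}

Let $\Mx_S$ denote the maximal operator restricted to radii at most $S$. We use the following variant of an inequality of Hedberg (1972).

\begin{lemma}\label{t3.2}
If $V\ge0$ is smooth and $S>0$, then $|\nabla V|^2\le CV\big(\Mx_S(\Delta V)+S^{-2}V\big)$.
\end{lemma}

\begin{proof}
Fix $x$, put $m=\Mx_S(\Delta V)(x)$, and let $s\le S$. On $B(x,s)$ write $V=V_0+U$, where $V_0\ge0$ is harmonic and $U$ is the Green potential of $-\Delta V$. At the center, the Green function and its gradient are bounded by radially decreasing kernels with integrals $Cs^2$ and $Cs$. Thus $|U(x)|\le Cs^2m$ and $|\nabla U(x)|\le Csm$. Since $|\nabla V_0(x)|\le dV_0(x)/s$, we get $|\nabla V(x)|\le C(V(x)/s+sm)$. Now optimize over $s\le S$.
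\end{proof}

\begin{theorem}\label{t3.3}
For each $\eps\in(0,1/3)$ there is a constant $A=A(d,h,h_1,\eps)$ with the following property. Suppose that
\[
Ag(0)\le\lambda\le1,\qquad\beta:=(1-3\eps)g(0)-r>0.
\]
Then $\E_\mu X_t(1)\le2\mu(1)\e^{-\beta t}$ for $t\ge0$ and $\mu\in\mathscr R_F$. Moreover, for each compact set $K$ there is a constant $C_K$, depending on the parameters, such that every solution satisfies $\E X_t(K)\le C_K\e^{-\beta t}$ for $t\ge1/r$.
\end{theorem}

\begin{proof}
Let $\delta,\eta\in(0,1/2)$ be small constants, to be chosen below. Take a smooth convex decreasing function $F$ on $[0,\infty)$ and a number $\eta'\in(0,\eta)$ such that
\[
F(0)=1,\quad F'=-(1-\eps)\text{ on }[0,\eta'],\quad F'=0\text{ on }[\eta,\infty),\quad vF''(v)\le\delta.
\]
This is possible because $\d v/v$ is not integrable at zero. Note that $1-\eta\le F\le1$. Let $w(x)=\exp\{-\theta\sqrt{1+|x|^2}\}$, where $0\le\theta\le\sqrt\lambda/2$ will be chosen last. Then $|\nabla w|\le\theta w$, $\Delta w\le\theta^2w$ and $w(x)\le\e^{\theta|x-y|}w(y)$. We estimate the drift of $Z=X(wF(V))$ in \eqref{2.4}, omitting the time index.

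We begin with a quadratic bound. Let $q=\lambda g+\alpha h_1$, so that $\lambda V$ and $|\Delta V|$ are both at most $q*X$. Put $S=\lambda^{-1/2}$, $X'=w^{1/2}X$ and $q_\theta=\e^{\theta|\cdot|}q$. Then
\[
w^{1/2}\,q*X\le q_\theta*X',\qquad w^{1/2}\,\Mx_S(q*X)\le\e\,\Mx(q_\theta*X').
\]
By scaling, $\int\e^{\theta|x|}G_\lambda(x)\d x\le C/\lambda$, so $\|q_\theta^*\|_1\le C\alpha$ by Lemma~\ref{t3.1}(i). Lemma~\ref{t2.2} and \eqref{2.5} now yield
\begin{equation}\label{3.1}
\lambda X(wV)+X(w\,\Mx_S(\Delta V))\le CX(wH).
\end{equation}

On the set $\{F'(V)\ne0\}$ we have $|\nabla V|\le CV\le C$. Hence the first line of \eqref{2.4} is at most
\[
(r+C\theta)X(w)-(1-\eta)X(wH).
\]

In the second line, $rF'(V)V\le0$ and $F'(V)\Delta V\le(1-\eps)H$, because $-\Delta V\le\alpha h_1*X\le H$. By \eqref{3.1},
\begin{align*}
g(0)X(wF'(V))&\le-(1-\eps)g(0)\big[X(w)-X(wV)/\eta'\big]\\
&\le-(1-\eps)g(0)X(w)+\frac{Cg(0)}{\lambda\eta'}X(wH).
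\end{align*}
The remaining term of that line is cubic. With $\nu=1_{\{V\le\eta\}}X$, the symmetry of $g$ gives
\[
X\big(w|F'(V)|\,g*(HX)\big)\le X\big(H\,g*(w\nu)\big).
\]
By Lemma~\ref{t3.1} we have $g*\nu\le C\eta$ everywhere, and therefore $\nu(B(y,1))\le C\eta/g(0)$ for all $y$. It follows that
\[
\frac{g*(w\nu)(y)}{w(y)}\le\int g(y-x)\e^{\theta|y-x|}\nu(\d x)\le C\eta+\frac{C\eta}{g(0)}\int g(x)\big(\e^{\theta(|x|+1)}-1\big)\d x.
\]
The last integral tends to zero with $\theta$. So the cubic term is at most $C\eta X(wH)$ for small $\theta$.

In the third line, Lemma~\ref{t3.2} and \eqref{3.1} give $X(wF''(V)|\nabla V|^2)\le C\delta X(wH)$. Also $F''(V)\,g^2*X\le\|g\|VF''(V)\le C\delta g(0)$.

Altogether, the drift of $Z$ is at most
\[
\big[r-(1-\eps-C\delta)g(0)+C\theta\big]X(w)-\Big[\eps-C\eta-C\delta-\frac{Cg(0)}{\lambda\eta'}\Big]X(wH).
\]
Choose $\delta$ and $\eta$ with $C(\delta+\eta)\le\eps/2$, and let $A=2C/(\eps\eta')$. The second bracket is then non-negative. If $\theta$ is small enough that $C\theta\le\eps g(0)$, the drift is at most $-\beta X(w)\le-\beta Z$. Thus $\e^{\beta t}Z_t$ is a non-negative supermartingale, and $X(w)/2\le Z\le X(w)$.

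For a finite solution we take $\theta=0$ and get the first assertion. For a general solution we take $\theta>0$ and start at time $1/r$. By Proposition~\ref{t2.4} and \eqref{2.2}, $\E X_{1/r}(w)$ is bounded by a constant that does not depend on the solution. This gives the second assertion.
\end{proof}

As in Li (2021), let $W_1$ be the Wasserstein distance between laws on $\mathscr R_F$ induced by the total variation norm.

\begin{corollary}\label{t3.4}
Under the assumptions of Theorem~\ref{t3.3}, $\delta_0$ is the only stationary distribution on $\mathscr R$. There is a constant $C'$, depending on the parameters, such that
\begin{equation}\label{3.2}
W_1(Q_t(\mu,\cdot),\delta_0)+\|Q_t(\mu,\cdot)-\delta_0\|_{\mathrm{var}}\le C'\mu(1)\e^{-\beta t},\qquad t\ge1,\ \mu\in\mathscr R_F.
\end{equation}
\end{corollary}

\begin{proof}
Uniqueness follows from the second assertion of Theorem~\ref{t3.3}, and $W_1(Q_t(\mu,\cdot),\delta_0)=\E_\mu X_t(1)$. If $v$ is a positive solution of $v'=rv-v^2/2$, then $\exp\{-v_{1-s}X_s(1)\}$ is a submartingale on $[0,1]$. Letting $v_0\to\infty$ we get $\P_\mu\{X_1\ne0\}\le2r(1-\e^{-r})^{-1}\mu(1)$. The total variation distance equals $2\P_\mu\{X_t\ne0\}$, so \eqref{3.2} follows from the Markov property at time $t-1$.
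\end{proof}

\section{Survival and stationary distributions}

In this section the process is in the normalized form. Let $s_d$ be the area of the unit sphere, with $s_1=2$. For $0<a\le1$ let $k_a$ be the uniform probability density on the closed ball of radius $a$ about the origin. Define
\[
\Gamma_a(x)=\int_{|x|\wedge a}^a\frac{1-(s/a)^d}{s_d\,s^{d-1}}\,\d s,\qquad
\Gamma(x)=\int_{|x|\wedge1}^1\frac{\d s}{s_d\,s^{d-1}}.
\]
Then $0\le\Gamma_a\le\Gamma$ and $\|\Gamma_a\|_1+\|\nabla\Gamma_a\|_1\le Ca$. The distribution $-\Delta\Gamma_a$ is the unit mass at the origin minus $k_a$. Fix $\eps\in(0,1/4)$ and $\ell_0\ge1$, and consider the following condition.

\begin{condition}\label{t4.1}
We have $\ell\le\ell_0$ and $\gamma\,\Gamma*h_\ell(0)\le1-4\eps$.
\end{condition}

Let $m_\ell$ be the average of $\Gamma$ over $B(0,\ell)$. Since $\Gamma$ is radially decreasing, splitting the convolution at distance $\ell$ gives $\|\Gamma*h_\ell\|\le Cm_\ell$. Since $h\ge h(0)/2$ near the origin, also $m_\ell\le C\,\Gamma*h_\ell(0)$. Hence Condition~\ref{t4.1} implies
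\begin{equation}\label{4.1}
\gamma\|\Gamma*h_\ell\|\le C.
\end{equation}

We shall choose $R,\Lambda,\psi,\eta,T$ and finally $a$, in this order. Each choice depends only on $d,h,\eps,\ell_0$ and the earlier choices. Constants $C$ may depend on the first five, but never on $a$, $\gamma$ or $\ell$. Until Theorem~\ref{t4.7} we assume Condition~\ref{t4.1} and
\begin{equation}\label{4.2}
\gamma\le a^{2d+1},\qquad X_0\in\mathscr R_F,\qquad\|k_a*X_0\|<2.
\end{equation}
In particular, \eqref{2.6} holds for all $n\ge0$.

We first dispose of the distant competition. Write $h_\ell=h'+h''$, where $h'$ and $h''$ are non-negative, even and continuous, $h'$ vanishes for $|x|\ge R+1$, and $h''$ vanishes for $|x|\le R$. For $i\in\Z^d$ let $\omega_i$ be $2C_1/\eps$ times the supremum of $h''$ over $i+[-1,1]^d$. For $R\ge8\sqrt d$ we have
\[
\sum_i\omega_i\le\frac{2^{d+1}C_1}{\eps}\int_{|x|\ge R/(4\ell_0)}\bar h(|x|)\,\d x.
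\]
We fix $R$ so that the right-hand side is at most one. Call the cell $(n,j)$ \textit{calm} if
\[
\xi_{n,j}+\sum_i\omega_i\xi_{n,j+i}\le1.
\]
On a calm cell the left-hand side of \eqref{2.6} is at most $2C_1$, and $h''*X_t(x)\le\frac\eps2\sum_i\omega_i(1+\xi_{n,j+i})\le\eps$.

\begin{lemma}\label{t4.2}
Let $m=3^{d+1}$. For any finite set $S$ of cells,
\[
\P\{\text{no cell of $S$ is calm}\}\le\exp\Big\{-\frac{|S|}{m}\Big(\frac1{2\gamma}-1\Big)\Big\}.
\]
\end{lemma}

\begin{proof}
On this event $\sum_cu_c\xi_c\ge|S|$, where the sum runs over all cells and the deterministic weights satisfy $0\le u_c\le2$ and $\sum_cu_c\le2|S|$. Divide the cells into $m$ classes according to their indices modulo three. Within one class the martingales $M(\chi^c)$ are orthogonal. Write $\e^{t\xi}=1+\int_0^\infty t\e^{tx}1_{\{\xi>x\}}\d x$, expand the product over the class, and apply Lemma~\ref{t2.3}. For sums and products over one class, this gives
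\[
\E\exp\Big\{\frac1{2\gamma}\sum u_c\xi_c\Big\}\le\prod(1-u_c/4)^{-1}\le\exp\Big\{\frac12\sum u_c\Big\}.
\]
By H\"older's inequality, $\E\exp\{(2m\gamma)^{-1}\sum_cu_c\xi_c\}\le\e^{|S|/m}$ for the full sum. Now use Markov's inequality.
\end{proof}

Next we bound the density at scale $a$ in terms of the mass at scale one. Let $\zeta(s,x)$ be a smooth function with values in $[0,1]$. We take it equal to one when $s\le1/2$ and $|x|\le1/2$, and equal to zero when $s\ge1$ or $|x|\ge1$. To each \textit{grid point} $(t^*,y^*)\in a^2\{1,2,\dots\}\times a\Z^d$ we attach the function
\[
f^*_t(x)=\zeta(t^*-t,y^*-x)\,\e^{t^*-t}p_{t^*-t}(y^*-x),\qquad0\le t\le t^*-a^2,
\]
and the local martingale $M(f^*)$ stopped at time $t^*-a^2$. Note that $\|f^*_t\|\le Ca^{-d}$.

\begin{lemma}\label{t4.3}
There is a constant $C_2=C_2(d)$ such that the following holds for small $a$. If $a^2\le t^*-t\le2a^2$ and $|y-y^*|\le a\sqrt d$, then
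\[
k_a*X_t(y)\le C_2\Big(1_{\{t<1\}}+\int_{(t-1)^+}^tX_s(B(y,2))\d s+|M_t(f^*)|\Big).
\]
\end{lemma}

\begin{proof}
All constants in this proof depend only on $d$. We have $k_a(y-\cdot)\le Cf^*_t$. The function $(\partial_s+\frac12\Delta+1)f^*_s$ consists of terms containing derivatives of $\zeta$, which vanish near the pole of the heat kernel. It is therefore bounded by $C$, and it vanishes unless $s\ge t^*-1$ and $|x-y^*|\le1$. The initial term $X_0(f^*_0)$ is zero if $t\ge1$. Otherwise it is bounded by \eqref{4.2}, because $p_{t^*}\le Cp_{2t^*}*k_a$ for $t^*\ge a^2$. Apply \eqref{2.1} to $f^*$ and drop the competition term.
\end{proof}

Set $\Lambda=C_2(2+2\cdot5^dC_1)$. The window function is provided by the next lemma.

\begin{lemma}\label{t4.4}
There are $\rho\ge2(R+5)$ and a $C^2$ function $\psi$ with values in $[0,1]$, positive exactly on $B(0,\rho)$, such that
\[
\tfrac12\Delta\psi-v\cdot\nabla\psi\ge\big(\Lambda1_{\{|x|\ge\rho-R-5\}}-\eps\big)\psi,\qquad|v|\le1/\rho.
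\]
\end{lemma}

\begin{proof}
Take $p\ge3\vee4(R+5)\sqrt\Lambda$ and $\psi=(s^+)^p$, where $s=1-|x|^2/\rho^2$. On $B(0,\rho)$ put $y=|\nabla\psi|/\psi=2p|x|/(\rho^2s)$. Then
\[
\frac{\Delta\psi}\psi=\Big(1-\frac1p\Big)y^2-\frac{2pd}{\rho^2}-\frac{d|x|y}{\rho^2}.
\]
It follows that
\[
\frac{\frac12\Delta\psi-v\cdot\nabla\psi}\psi\ge\frac{y^2}3-\frac{(d+1)y}\rho-\frac{pd}{\rho^2}\ge\frac{y^2}4-\frac{3(d+1)^2+pd}{\rho^2}.
\]
Choose $\rho\ge2(R+5)$ so large that the last fraction is at most $\eps$. For $|x|\ge\rho-R-5$ we have $y\ge p/(2R+10)$, and so $y^2/4\ge\Lambda$.
\end{proof}

Let $\psi_*$ be the minimum of $\psi$ on $\{|x|\le\rho-1\}$. Choose $\eta>0$ and $T>1$ such that
\begin{equation}\label{4.3}
C_2\e^\Lambda\eta/\psi_*\le\eps/2,\qquad\eta\le\int\psi\,\d x,\qquad\e^{\eps(T-1)}\ge2\e^\Lambda.
\end{equation}
Put $g=\Gamma_a*h'$ and $k=k_a*h'$. Then $g$ is even, continuously differentiable and supported in $\{|x|\le R+2\}$, and $\Delta g=k-h'$ is continuous. By mollification, \eqref{2.4} applies to this $g$ with $F(v)=1-v$ and $w$ a moving translate of $\psi$. Define the \textit{corrected mass} near $x$ by
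\[
\Phi(\nu,x)=\nu\big(\psi(\cdot-x)(1-g*\nu)\big)\le\nu\big(\psi(\cdot-x)\big).
\]

Let $e_1$ be a unit vector. To the \textit{site} $z=(i,j)\in\Z_+^2$ we associate the time $t_z=(i+j)T$ and the position $x_z=(i-j)Te_1/\rho$. Call $z$ \textit{occupied} if $\Phi(X_{t_z},x_z)\ge\eta/2$. With $\rho'=\rho+T/\rho$, let
\[
D_z=[(t_z-1)^+,t_z+T+1]\times\{x:|x-x_z|\le\rho'+R+3\}.
\]
We attach to $z$ the following local martingales, whose integrands are all supported in $D_z$.
\begin{itemize}
\item For $v=\pm e_1/\rho$, the martingale part of $\Phi(X_t,x_z+v(t-t_z))$ on $[t_z,t_z+T]$.
\item The local martingales $M(f^*)$ for the grid points with $t_z<t^*\le t_z+T+1$ and $|y^*-x_z|\le\rho'+R+2$.
\end{itemize}
Call $z$ \textit{good} if all cells meeting $D_z$ are calm and each attached local martingale $N$ satisfies
\begin{equation}\label{4.4}
|N_t|\le a^{-1/2}\langle N\rangle_t+a^{1/4}\qquad\text{for all }t.
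\end{equation}
Otherwise call it \textit{bad}.

\begin{proposition}\label{t4.5}
Let $\eps_0>0$. If $a$ is sufficiently small, then $\P\{\text{all sites of $S$ are bad}\}\le\eps_0^{|S|}$ for every finite set of sites $S$.
\end{proposition}

\begin{proof}
Choose $S'\subset S$ with $|S'|\ge|S|/C$ such that no cell meets two of the regions $D_z$, $z\in S'$. Each region meets at most $C$ cells and carries at most $Ca^{-d-2}$ local martingales. Those attached to different sites of $S'$ are orthogonal. If all sites of $S'$ are bad, then either half of them meet a cell that is not calm, or half of them carry a local martingale violating \eqref{4.4}. We sum over the possible choices of sites, cells, martingales and signs, and apply Lemmas~\ref{t4.2} and~\ref{t2.3}. For small $a$ the probability is at most
\[
2^{|S'|}\Big[\big(C\e^{-1/(2m\gamma)}\big)^{|S'|/2}+\big(Ca^{-d-2}\e^{-2a^{-1/4}}\big)^{|S'|/2}\Big].
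\]
Both expressions in parentheses tend to zero with $a$, by \eqref{4.2}.
\end{proof}

\begin{proposition}\label{t4.6}
If $a$ is sufficiently small, the following holds almost surely. Suppose that $z$ is occupied and good. Then $z+(1,0)$ and $z+(0,1)$ are occupied, and
\[
\Phi(X_{t_z+t},x_z+vt)\ge\e^{-\Lambda}\eta/4,\qquad0\le t\le T,\ v=\pm e_1/\rho.
\]
\end{proposition}

\begin{proof}
Fix $v$ and measure time from $t_z$. Write $\psi_t=\psi(\cdot-x_z-vt)$ and $V_t=g*X_t$. Set $Y_t=X_t(\psi_t)$ and $Z_t=Y_t-X_t(\psi_tV_t)$. The symbol $o(1)$ stands for non-random bounds that tend to zero with $a$, uniformly in $z$, $\gamma$ and $\ell$.

\textit{Step 1: the error terms.} Let $\mathcal E_t$ be the integral of $(g+|\nabla g|)*X_t$ over the support of $\psi_t$ with respect to $X_t$. We have
\[
\|(g+|\nabla g|)^*\|_1\le\big(\|\Gamma_a\|_1+\|\nabla\Gamma_a\|_1\big)\|h_\ell^*\|_1\le Ca.
\]
Apply Lemma~\ref{t2.2} to the restriction of $X_t$ to $\{|x-x_z|\le\rho'+R+2\}$. Since the cells are calm, \eqref{2.6} gives
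\begin{equation}\label{4.5}
\int_0^T(Y_t-Z_t)\,\d t\le\int_0^T\mathcal E_t\,\d t\le Ca.
\end{equation}
The martingale part $N$ of $Z$ has integrand $\psi_t-\Xi_t$, where $\Xi_t=\psi_tV_t+g*(\psi_tX_t)$. By \eqref{4.1} and the bound on local masses, $\gamma\Xi_t\le C$. Also $X_t(\Xi_t)=2(Y_t-Z_t)$. Hence
\[
\langle N\rangle_T\le2\gamma\int_0^TX_t(\psi_t^2+\Xi_t^2)\d t\le Ca.
\]
The local martingales $M(f^*)$ have quadratic variation at most $C\gamma a^{-2d}\le Ca$. By \eqref{4.4}, all the attached local martingales are therefore $o(1)$.

\textit{Step 2: the drift.} Use \eqref{2.4} with $F(v)=1-v$. The cubic terms $X(\psi VH)$ and $X(\psi\,g*(HX))$ are non-negative, and $H+\Delta V=h''*X+k*X$. So the drift of $Z$ is at least
\[
X_t\Big(\big(\tfrac12\Delta-v\cdot\nabla+1-\gamma g(0)-h''*X_t-k*X_t\big)\psi_t\Big)-C\mathcal E_t.
\]
Here $\gamma g(0)\le1-4\eps$, and $h''*X_t\le\eps$ on the support of $\psi_t$. Let $L_t=\{x:|x-x_z-vt|\ge\rho-R-5\}$. By Lemma~\ref{t4.4} and Step~1, for $0\le s\le t\le T$,
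\begin{equation}\label{4.6}
Z_t-Z_s\ge\int_s^tX_u\big((2\eps+\Lambda1_{L_u}-k*X_u)\psi_u\big)\d u-o(1).
\end{equation}
Since $\int h'\le1$, the value $k*X_u(x)$ is at most the supremum of $k_a*X_u$ over $B(x,R+1)$. Lemma~\ref{t4.3} and the choice of $\Lambda$ thus give $k*X_u\le\Lambda$ on the support of $\psi_u$. Together with \eqref{4.5} and \eqref{4.6}, this yields $Z_s\le Z_t+o(1)+\Lambda\int_s^tZ_u\d u$. By Gronwall's inequality,
\begin{equation}\label{4.7}
Z_s\le\e^{\Lambda(t-s)}(Z_t+o(1)),\qquad0\le s\le t\le T.
\end{equation}

\textit{Step 3: growth when the mass is small.} Suppose that $1\le t\le T$ and $Z_t\le\eta$. By \eqref{4.5} and \eqref{4.7}, $\int_{t-1}^tY_s\d s\le\e^\Lambda\eta+o(1)$. If $x\notin L_t$, $|y-x|\le R+1$ and $t-1\le s\le t$, then $\psi_s\ge\psi_*$ on $B(y,2)$. Lemma~\ref{t4.3} and \eqref{4.3} now show that, for small $a$,
\[
k*X_t(x)\le C_2\e^\Lambda\eta/\psi_*+o(1)\le\eps,\qquad x\notin L_t.
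\]
At such a time the integrand in \eqref{4.6} is at least $\eps Y_t\ge\eps Z_t$. Consequently, if $Z\le\eta$ throughout an interval $[s,t]\subset[1,T]$, then
\begin{equation}\label{4.8}
Z_t\ge(Z_s-o(1))\,\e^{\eps(t-s)}.
\end{equation}

\textit{Step 4: conclusion.} Take $a$ so small that the errors in \eqref{4.7} and \eqref{4.8} are at most $\e^{-\Lambda}\eta/8$. Since $Z_0\ge\eta/2$, \eqref{4.7} gives $Z_t\ge3\e^{-\Lambda}\eta/8$ on $[0,1]$. Now let $t\in[1,T]$ and $Z_t<\eta$. If $Z$ equals $\eta$ somewhere in $[1,t]$, apply \eqref{4.8} from the last such time to get $Z_t\ge\eta/2$. Otherwise apply it from time one to get $Z_t\ge\e^{\eps(t-1)}\e^{-\Lambda}\eta/4$. In all cases $Z_t\ge\e^{-\Lambda}\eta/4$, and $Z_T\ge\eta/2$ by \eqref{4.3}.
\end{proof}

\begin{theorem}\label{t4.7}
There is $\gamma_0=\gamma_0(d,h,\eps,\ell_0)>0$ with the following property. If Condition~\ref{t4.1} holds and $\gamma\le\gamma_0$, then there are a compact set $K$ and a constant $c>0$ such that
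\begin{equation}\label{4.9}
\inf_{t\ge1}\P_\mu\{X_t(K)\ge c\}>0,\qquad\mu\in\mathscr R_F\setminus\{0\}.
\end{equation}
\end{theorem}

\begin{proof}
Choose $\eps_0>0$ with $2\eps_0+\sum_{l\ge1}2l\,3^l\eps_0^{l/4}\le1/2$. Fix $a$ so small that Propositions~\ref{t4.5} and~\ref{t4.6} apply and $\|\Gamma_a\|_1<1/2$. Put $\gamma_0=a^{2d+1}$ and
\[
O=\{\nu\in\mathscr R_F:\|k_a*\nu\|<2,\ \Phi(\nu,0)>\eta/2\}.
\]
This set is open, since $\|k_a*\nu\|$ is upper semicontinuous in $\nu$ and $\Phi(\cdot,0)$ is continuous. By \eqref{4.3} it contains the restriction of Lebesgue measure to any bounded Borel set containing $B(0,\rho)$.

Let $\mu\in O$, so that $(0,0)$ is occupied, and suppose that $(n,n)$ is not. Replace each site of $\{0,\dots,n\}^2$ by the unit square centered at it. The two corner squares are separated by a self-avoiding path along the sides of the squares, which has an occupied square on its right and an unoccupied square on its left at every step. The path runs from the left or top side of the large square to its bottom or right side.

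Let the path have $l$ steps. The difference of the two coordinates is negative at its start and positive at its end. Hence there are at most $2l$ possible starting points, and at least $l/2$ steps go east or south. At each such step the square on the right is occupied while its northern or eastern neighbor is not, so it is bad by Proposition~\ref{t4.6}. The path therefore determines at least $l/4$ bad sites. By Proposition~\ref{t4.5}, the probability that $(n,n)$ is unoccupied is at most $\sum_l2l\,3^l\eps_0^{l/4}$.

It follows that, with probability at least $1/2$, the site $(n,n)$ is occupied and both $(n,n)$ and $(n+1,n)$ are good. Apply Proposition~\ref{t4.6} to these two sites, with opposite velocities. With $K=\{|x|\le\rho'\}$ and $c=\e^{-\Lambda}\eta/4$, we obtain $X_t(K)\ge c$ on $[2nT,2(n+1)T]$. As $n$ is arbitrary,
\begin{equation}\label{4.10}
\P_\mu\{X_t(K)\ge c\}\ge1/2,\qquad t\ge0,\ \mu\in O.
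\end{equation}
Now \eqref{4.9} follows from \eqref{2.3} and the Markov property.
\end{proof}

\begin{theorem}\label{t4.8}
Under the assumptions of Theorem~\ref{t4.7}, there is a solution whose law is invariant under time shifts and spatial translations. Its local masses have moments of all orders, and its mean measure is a strictly positive multiple of Lebesgue measure.
\end{theorem}

\begin{proof}
Start the process from Lebesgue measure on $B(0,n+\rho)$. Shift it in time and space by an independent uniform point of $[0,n]\times B(0,n)$, and call the resulting solution $X^n$. By \eqref{4.10} and translation invariance of the dynamics, $\P\{X^n_0(K)\ge c\}\ge1/2$.

By Proposition~\ref{t2.4}, the suprema over a cell of the local mass and of $h_\ell*X^n$ have moments of all orders, bounded uniformly in $n$ and in the cell. Hence \eqref{2.1} and the Burkholder inequality give $\E|X^n_t(f)-X^n_s(f)|^4\le C_f|t-s|^2$ for $f\in C_c^\infty(\R^d)$ and $|t-s|\le1$. The laws of $X^n$ are therefore tight in $C([0,\infty),\mathscr R)$. Let $X$ be a limit point. It satisfies the same moment bounds.

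The competition term in \eqref{2.1} is a continuous functional of the path when $h_\ell$ is replaced by a continuous compactly supported truncation. By Condition~\ref{t2.1} and the moment bounds, the truncation error tends to zero in every $L^p$, uniformly over the $X^n$ and $X$. So the martingale property and the quadratic variation pass to the limit, and $X$ is a solution.

A fixed shift changes the uniform law on $[0,n]\times B(0,n)$ by a vanishing amount in total variation. Thus the law of $X$ is invariant. Finally, $\{\nu:\nu(K)\ge c\}$ is vaguely closed, so $\P\{X_0(K)\ge c\}\ge1/2$.
\end{proof}

\section{The critical growth rate}

We return to the standard form \eqref{1.1}, with $\kappa(\alpha)$ given by \eqref{1.2}.

\begin{theorem}\label{t5.1}
Suppose that Condition~\ref{t2.1} holds. For $d\ge2$, fix $\eps\in(0,1)$ and put $\kappa_\pm=(1\pm\eps)\kappa(\alpha)$. For $d=1$, put $\kappa_\pm=c_\pm\alpha^{2/3}$, where $c_\pm$ are suitable positive constants depending only on $h$. Then for every $r_0>0$ there is $\alpha_0>0$ such that the following hold for $0<\alpha\le\alpha_0$.

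{\rm(i)} If $0<r<\kappa_-$, the exponential ergodicities \eqref{3.2} hold with $\beta=\kappa_--r$. Every solution satisfies $\E X_t(K)\le C_K\e^{-\beta t}$ for compact $K$ and $t\ge1/r$, and $\delta_0$ is the only stationary distribution.

{\rm(ii)} If $\kappa_+\le r\le r_0$, there are a compact set $K$ and a constant $c>0$ such that
\[
\liminf_{t\to\infty}\P_\mu\{X_t(K)\ge c\}>0,\qquad\mu\in\mathscr R_F\setminus\{0\}.
\]
Moreover, there is a translation invariant stationary distribution with finite and strictly positive intensity.
\end{theorem}

\begin{proof}
(i) We apply Theorem~\ref{t3.3} and Corollary~\ref{t3.4}. For $d\ge3$ take $\lambda=\sqrt\alpha$, so that $g(0)\sim\alpha\int h_1G$ as $\alpha\to0$. For $d=2$ take $\lambda=\alpha\log^2(1/\alpha)$. Since $G_\lambda*h_1(0)=(4\pi)^{-1}\|h_1\|_1\log(1/\lambda)+O(1)$, we have $g(0)\sim\|h_1\|_1\kappa(\alpha)$. In both cases $g(0)/\lambda\to0$. We can choose $h_1$ so close to $h$ that $g(0)\ge(1-\eps/2)\kappa(\alpha)$ for small $\alpha$. It remains to use Theorem~\ref{t3.3} with $\eps/6$ in place of $\eps$.

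For $d=1$ we have $G_\lambda(x)=\e^{-\sqrt\lambda|x|}/(2\sqrt\lambda)$. Take $h_1$ with $\|h_1\|_1\ge1/2$, and let $A$ be the constant of Theorem~\ref{t3.3} for $\eps=1/6$. With $\lambda=(A\alpha)^{2/3}$ and $\alpha$ small,
\[
\frac{\alpha}{8\sqrt\lambda}\le g(0)\le\frac{\alpha}{2\sqrt\lambda}\le\frac\lambda A.
\]
The assertion follows with $c_-=A^{-1/3}/16$.

(ii) Pass to the normalized form by \eqref{2.2}, with $\ell_0=1\vee\sqrt{r_0}$. By Theorems~\ref{t4.7} and~\ref{t4.8}, it suffices to check that $\gamma$ is small and that $\gamma\,\Gamma*h_\ell(0)$ stays bounded away from one.

For $d\ge3$ we have $\Gamma\le G$, and so
\[
\gamma\,\Gamma*h_\ell(0)\le\gamma\ell^{2-d}\int hG\,\d x=\frac{\kappa(\alpha)}r\le\frac1{1+\eps}.
\]
Also $\gamma\le C\sqrt\alpha$ if $d=3$, and $\gamma\le\alpha r_0^{d/2-2}$ if $d\ge4$.

For $d=2$ we have $\Gamma(x)=(2\pi)^{-1}\log^+(1/|x|)$ and $\gamma=\alpha/r\le4\pi/\log(1/\alpha)$. Since $r\ge\alpha$ for small $\alpha$,
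\[
\gamma\,\Gamma*h_\ell(0)\le\frac\alpha r\Big(\frac1{4\pi}\log^+\frac1r+C\Big)\le\frac{\kappa(\alpha)+C\alpha}{(1+\eps)\kappa(\alpha)},
\]
and the right-hand side tends to $1/(1+\eps)$.

For $d=1$ we have $\Gamma\le1/2$ and $\gamma=\alpha r^{-3/2}$, so Condition~\ref{t4.1} holds with $\eps=1/8$ as soon as $\gamma\le1$. If $\kappa_+\le r\le1$, then $\gamma\le c_+^{-3/2}$, and we choose $c_+$ so that this is at most $\gamma_0(1,h,1/8,1)$. If $1\le r\le r_0$, then $\gamma\le\alpha$, and we take $\alpha_0$ small.
\end{proof}

\begin{corollary}\label{t5.2}
Let $d\ge1$ and $r>0$, and let $h$ satisfy Condition~\ref{t2.1}. For all sufficiently small $\alpha$, the process \eqref{1.1} survives forever with positive probability from every non-zero finite initial state, and it has a stationary distribution other than $\delta_0$.
\end{corollary}

\begin{proof}
Since $\kappa_+\to0$ as $\alpha\to0$, Theorem~\ref{t5.1}(ii) applies. The null measure is a trap, so the probability of surviving forever is $\lim_{t\to\infty}\P_\mu\{X_t\ne0\}>0$.
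\end{proof}

\begin{remark}\label{t5.3}
Monotonicity in $r$ is not known, so we do not claim that there is a single critical value for fixed $\alpha$. The theorem confines any change of phase in $(0,r_0]$ to the interval $[\kappa_-,\kappa_+]$. We have not determined the constant for $d=1$, treated $r\to\infty$ with $\alpha$ fixed, or proved uniqueness of the non-trivial stationary distribution. Uniqueness in law for infinite initial states is neither proved nor needed here.
\end{remark}

\section{Examples}

\begin{example}
Etheridge (2004) writes the net growth rate in the form $\alpha'(K-h*X)$, with carrying capacity $K$ and branching variance $\gamma'$. Dividing $X$ by $\gamma'$ gives \eqref{1.1} with $r=\alpha'K$ and $\alpha=\alpha'\gamma'$. Corollary~\ref{t5.2} gives survival for small $\gamma'$, and also for small $\alpha'$ when $\alpha'K$ is held fixed. The latter complements her extinction theorem for strong competition.

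Now fix $K$ and $\gamma'$, and let $\alpha'$ be small. If $d\le2$, Theorem~\ref{t5.1} gives exponential ergodicity whatever the value of $K$. If $d\ge3$, there is a finite critical capacity $K_c=\gamma'\int hG$. The process is exponentially ergodic for $K<K_c$ and survives for $K>K_c$.
\end{example}

\begin{example}
Let $d\ge3$ and let $h=p_s$ be a Gaussian kernel. Since $G=\int_0^\infty p_{2t}\,\d t$, we get
\[
\kappa(\alpha)=\alpha\int_0^\infty p_{2t+s}(0)\,\d t=\frac{\alpha\,s^{1-d/2}}{(d-2)(2\pi)^{d/2}}.
\]
Spreading a given amount of competition over a wider range thus lowers the threshold. For $d=2$ the leading term of the threshold does not depend on the shape of $h$.
\end{example}

\begin{example}
Condition~\ref{t2.1} allows $h(x)=c(1+|x|)^{-d-\delta}$ for every $\delta>0$, so no moments of the kernel are needed. It also allows kernels whose Fourier transform $\hat h$ takes negative values. For such a kernel and large $r$ we have $|\xi|^2/2+r\hat h(\xi)<0$ at some frequency $\xi$. The constant solution of the deterministic equation is then linearly unstable, which is the usual mechanism for the formation of spatial patterns. Corollary~\ref{t5.2} applies in this regime as well, because its proof never requires the population to stay near a constant profile.
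\end{example}

\section*{References}

\begingroup
\small\parindent=0pt\parskip=3pt

Baras, P. and Pierre, M. (1984): Probl\`emes paraboliques semi-lin\'eaires avec donn\'ees mesures. \textit{Applicable Anal.} \textbf{18}, 111--149.

Barlow, M.T., Evans, S.N. and Perkins, E.A. (1991): Collision local times and measure-valued processes. \textit{Canad. J. Math.} \textbf{43}, 897--938.

Birkner, M. and Depperschmidt, A. (2007): Survival and complete convergence for a spatial branching system with local regulation. \textit{Ann. Appl. Probab.} \textbf{17}, 1777--1807.

Bolker, B. and Pacala, S.W. (1997): Using moment equations to understand stochastically driven spatial pattern formation in ecological systems. \textit{Theor. Popul. Biol.} \textbf{52}, 179--197.

Bramson, M., Durrett, R. and Swindle, G. (1989): Statistical mechanics of crabgrass. \textit{Ann. Probab.} \textbf{17}, 444--481.

Chen, S., Li, P.-S. and Wang, J. (2026): A localized coupling approach to interacting continuous-state branching processes. arXiv:2604.03030.

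Dawson, D.A. (1978): Geostochastic calculus. \textit{Canad. J. Statist.} \textbf{6}, 143--168.

Durrett, R. (1984): Oriented percolation in two dimensions. \textit{Ann. Probab.} \textbf{12}, 999--1040.

Durrett, R. and Perkins, E.A. (1999): Rescaled contact processes converge to super-Brownian motion in two or more dimensions. \textit{Probab. Theory Related Fields} \textbf{114}, 309--399.

Etheridge, A.M. (2004): Survival and extinction in a locally regulated population. \textit{Ann. Appl. Probab.} \textbf{14}, 188--214.

Evans, S.N. and Perkins, E.A. (1991): Absolute continuity results for superprocesses with some applications. \textit{Trans. Amer. Math. Soc.} \textbf{325}, 661--681.

Fournier, N. and M\'el\'eard, S. (2004): A microscopic probabilistic description of a locally regulated population and macroscopic approximations. \textit{Ann. Appl. Probab.} \textbf{14}, 1880--1919.

Friesen, M. (2023): Long-time behavior for subcritical measure-valued branching processes with immigration. \textit{Potential Anal.} \textbf{59}. arXiv:1903.05546.

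Hamel, F. and Ryzhik, L. (2014): On the nonlocal Fisher--KPP equation: steady states, spreading speed and global bounds. \textit{Nonlinearity} \textbf{27}, 2735--2753.

Hedberg, L.I. (1972): On certain convolution inequalities. \textit{Proc. Amer. Math. Soc.} \textbf{36}, 505--510.

Hutzenthaler, M. and Wakolbinger, A. (2007): Ergodic behavior of locally regulated branching populations. \textit{Ann. Appl. Probab.} \textbf{17}, 474--501.

Ji, L., Xiong, J., Xu, W. and Yang, X. (2026): Invariant measures for interacting continuous-state population models. arXiv:2610.15352.

Li, P.-S., Li, Z., Wang, J. and Zhou, X. (2025): Exponential ergodicity of branching processes with immigration and competition. \textit{Ann. Inst. Henri Poincar\'e Probab. Stat.} \textbf{61}. arXiv:2205.15499.

Li, Z. (2021): Ergodicities and exponential ergodicities of Dawson--Watanabe type processes. \textit{Theory Probab. Appl.} \textbf{66}. arXiv:2002.09111.

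Maillard, P. and Penington, S. (2024): Branching random walk with non-local competition. \textit{J. London Math. Soc.} \textbf{109}.

Mueller, C. and Tribe, R. (1994): A phase transition for a stochastic PDE related to the contact process. \textit{Probab. Theory Related Fields} \textbf{100}, 131--156.

Perkins, E.A. (2002): Dawson--Watanabe superprocesses and measure-valued diffusions. In: \textit{Lecture Notes in Math.} \textbf{1781}. Springer, Berlin.

Stannat, W. (2003): On transition semigroups of $(A,\Psi)$-superprocesses with immigration. \textit{Ann. Probab.} \textbf{31}, 1377--1412.

\endgroup

\end{document}
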